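\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheoremstyle{smallcaps}{4mm}{3mm}{\itshape}{}{\scshape}{.}{1em}{}
\theoremstyle{smallcaps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\underline{\sc Step #1:}\quad}
\newcommand{\pf}[1][]{\par\noindent{\sc Proof#1:}\quad}

\begin{document}

\begin{center}
{\LARGE\bf Bounded chemical potentials and sharp\\[1mm]
separation in the deep quench limit of the\\[2mm]
planar Cahn--Hilliard equation}\\[7mm]
{\small Key words: Cahn--Hilliard equation, double obstacle potential,
deep quench limit, separation property, local energy inequality.}
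\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We consider the Cahn--Hilliard equation without viscosity in a smooth planar domain. For the
logarithmic potential at temperature $\theta$, we prove that the chemical potential is bounded
for positive times, uniformly in $\theta\in(0,1]$. The order parameter therefore keeps the
distance $e^{-K/\theta}$ from the pure phases. This order is optimal; the classical argument
gives $e^{-K/\theta^2}$. A deep quench limit then shows that the chemical potential, the
constraint multiplier and the Laplacian of the order parameter are bounded for the double
obstacle potential. The method also yields strict separation for potentials whose derivative
diverges like $|\ln\rho|^\gamma$ with any $\gamma\in(0,1)$, where $\gamma>1/2$ was
previously required, and for a class of potentials with arbitrarily slow divergence.
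\end{abstract}

\section{Introduction}

Let a bounded connected domain $\Om\subset\mathbb R^2$ with $C^\infty$ boundary $\Gamma$ and a
constant $\lambda\ge0$ be given. Our subject is the Cahn--Hilliard system
\begin{align}
\label{ch}
&\rho_t=\Delta\mu,\qquad \mu=-\Delta\rho+\xi-\lambda\rho\quad\mbox{in }\Om\times(0,\infty),\\
\label{bc}
&\dn\rho=\dn\mu=0\quad\mbox{on }\Gamma\times(0,\infty),\\
\label{ic}
&\rho(\cdot,0)=\rho_0\quad\mbox{in }\Om,
\end{align}
for a concentration $\rho$ and its chemical potential $\mu$. It is closed either by the
{\em double obstacle} law
\begin{equation}\label{obs}
\xi\in\partial I_{[0,1]}(\rho),
\end{equation}
where $I_{[0,1]}$ is the indicator function of $[0,1]$, or by the {\em logarithmic} law
\begin{equation}\label{log}
\xi=\theta\,h'(\rho),\qquad h(v)=v\ln v+(1-v)\ln(1-v),\qquad 0<\theta\le1 .
\end{equation}
We answer the following question in the affirmative.

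\vspace{2mm}
({\bf P})\quad {\em Is $\mu$ bounded for positive times in the case \eqref{obs}, and is it
bounded independently of $\theta$ in the case \eqref{log}?}

\vspace{2mm}
The obstacle problem was analyzed by Blowey and Elliott \cite{BE}. Elliott and Luckhaus
\cite{EL} obtained it from \eqref{log} in the {\em deep quench limit} $\theta\searrow0$. The
known estimates that survive this limit place $\mu$ in $L^\infty(H^1)\cap L^2(H^3)$; see
\cite[Sect.~8]{AGG} for the regularity theory. This space just fails to embed into $L^\infty$.
To our knowledge, both parts of ({\bf P}) have remained open.

The question is a quantitative form of the {\em separation problem}, which asks whether $\rho$
stays away from $0$ and $1$ when $\xi=\beta(\rho)$ with a singular function $\beta$ (see the
survey \cite{Wu}). For \eqref{log} with fixed $\theta$, separation in the plane is due to
Miranville and Zelik \cite{MZ}. Further proofs and extensions were given in \cite{GGM,GGG}.
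The weakest hypothesis that we know of is that of Gal and Poiatti \cite{GP}, who require
$|\beta(v)|\ge c\,|\ln v|^\gamma$ near $0$, and likewise near $1$, with $\gamma>1/2$. Such
growth conditions are also needed in \cite{CGGG}. The exponent $1/2$ is the one at which the
Trudinger--Moser inequality for $\mu(t)\in H^1(\Om)$ ceases to be useful. For \eqref{log}, that
inequality gives only $\|\xi\|_\infty\le K/\theta$. Thus ({\bf P}) and the range
$\gamma\le1/2$ meet the same obstruction, and we treat them together.

Our starting point is the strategy of Colli, Gilardi and Sprekels \cite{CGS}. In a control
problem for a nonstandard phase field system, they replace \eqref{obs} by \eqref{log}, work
with the resulting separated solutions, and pass to the limit in estimates that do not depend on
the temperature. One of their estimates is an $L^\infty$ bound for the chemical potential. It
rests on a second-order parabolic equation for $\mu$, which is not available for \eqref{ch}.
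We replace it by the following three arguments.

\vspace{2mm}
(i) We test the equation for $\mu$ by $\partial_t(\chi\,(\rho-\rho(t_0)))$, where the weight
$\chi$ is singular at a point $(x_0,t_0)$. This gives decay of the local energy near that point,
provided that the local means of $\mu$ cannot move freely in time.

(ii) If $|\Delta\rho(x_0,t_0)|$ is large, then $\rho$ grows quadratically near $x_0$. The growth
pins the means of $\mu$, and by (i) it then persists on the next larger scale. An induction
over all scales bounds $\Delta\rho$.

(iii) A bound for $\Delta\rho$ near a pure phase implies an integral bound for $1/\rho$. By
(i) and (ii), this halves the bound for $\Delta\rho$ closer to the pure phase. Each halving
costs an increment of $|\xi|$, and these increments are summable uniformly in $\theta$.

\vspace{2mm}
Several ingredients are borrowed. The multiplier in (i) is of the type used in Popov's
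stability criterion \cite{Pop}, and the absorption of a slowly varying weight follows Davies
\cite{Dav}. The barrier in (ii) is the nondegeneracy argument for the obstacle problem
\cite{Caf}. Singular entropies as in (iii) go back to Bernis and Friedman \cite{BF}.

Section~2 contains the results and some preliminaries. The arguments (i), (ii) and (iii) occupy
Sections~3, 4 and~5, respectively. In Section~6, we draw the conclusions and perform the deep
quench limit.

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, and we put $V:=H^1(\Om)$ and
$\Om_r(x):=\Om\cap B_r(x)$. Once a center $x_0\in\Ob$ is fixed, we take it as the origin, write
$\Om_r$, and denote by $\langle u\rangle_r$ the mean value of $u$ over $\Om_r$.

\section{Problem statement and results}

Our assumptions on the data are the following.

\vspace{2mm}
{\bf (A1)}\quad $\rho_0\in V$, $0\le\rho_0\le1$, and the mean value $\bar\rho_0$ lies in $(0,1)$.

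\vspace{2mm}
{\bf (A2)}\quad $\beta\in C^\infty(0,1)$, $\beta(\frac12)=0$, and $v\mapsto v(1-v)\beta'(v)$ is
nonnegative and bounded.

\vspace{2mm}
{\bf (A3)}\quad For every $k\ge1$, there are $\theta\in(0,1/k]$ and $\delta\in(0,\frac12)$ such that
$$
\beta(\delta)\le-k,\qquad \theta\le v\beta'(v)\le2\theta\quad\mbox{for }\
\delta e^{-k/\theta}\le v\le\delta .
$$
The function $v\mapsto-\beta(1-v)$ has the same property.

\vspace{2mm}
A {\em solution} is a triple with $\rho\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Om))$,
$\mu\in L^2(0,T;V)$ and $\xi\in L^2(\Om\times(0,T))$ for all $T>0$ that satisfies the system in
the usual weak sense.

\begin{theorem}\label{T1}
Assume {\bf (A1)}, and let $t_1>0$. There is a constant $K$, depending only on $\Om$, $\lambda$,
$t_1$, $\bar\rho_0$ and a bound for $\|\rho_0\|_V$, such that the solution to
\eqref{ch}--\eqref{ic}, \eqref{log} satisfies, for all $\theta\in(0,1]$ and $t\ge t_1$,
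\begin{gather}
\label{main}
\|\mu(t)\|_\infty+\|\Delta\rho(t)\|_\infty+\|\xi(t)\|_\infty\le K,\\
\label{sep}
e^{-K/\theta}\le\rho(\cdot,t)\le1-e^{-K/\theta}\quad\mbox{in }\Ob .
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
Assume {\bf (A1)}. The solution to the double obstacle system \eqref{ch}--\eqref{obs}
satisfies \eqref{main} for almost every $t\ge t_1$.
\end{theorem}

\begin{theorem}\label{T3}
Assume {\bf (A1)}--{\bf (A3)}, and let $\rho$ solve \eqref{ch}--\eqref{ic} with $\xi=\beta(\rho)$.
For every $t_1>0$, there is some $\delta>0$ with $\delta\le\rho\le1-\delta$ in
$\Ob\times[t_1,\infty)$.
\end{theorem}

{\sc Remark 1:}\quad Put $\vartheta(s):=e^{-s}\beta'(e^{-s})$. Condition {\bf (A3)} holds at $0$
if $\vartheta>0$, $\vartheta\to0$ and $(1/\vartheta)'\to0$ as $s\to\infty$: take
$\delta=e^{-s}$ and $\theta=\frac23\vartheta(s)$ with $s$ large. This covers
$$
\beta(v)=-|\ln v|^\gamma\quad(0<\gamma<1),\qquad \beta(v)=-(\ln|\ln v|)^\gamma\quad(\gamma>1)
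$$
near $v=0$. The intervals in {\bf (A3)} may be arbitrarily far apart, so the condition imposes
no minimal rate of divergence.

\vspace{3mm}
We use the following known facts \cite{AW,GGM,MZ}. Let {\bf (A1)} and {\bf (A2)} hold, and let
$\beta$ be unbounded at both endpoints. Then there is a unique solution with $\xi=\beta(\rho)$,
it obeys the energy identity, and $\rho$ is continuous on $\Ob\times(0,\infty)$. For every $t_1>0$,
\begin{equation}\label{known}
\sup_{t\ge t_1}\Big(\|\mu(t)\|_V^2+\int_t^{t+1}\|\nabla\rho_t\|_2^2\Big)<\infty .
\end{equation}
Testing by odd powers of truncations of $\beta(\rho)$ gives
\begin{equation}\label{Lq}
\|\beta(\rho)\|_q\le\|w\|_q\quad(2\le q\le\infty),\qquad
w:=\mu+\lambda\rho=\beta(\rho)-\Delta\rho .
\end{equation}
By parabolic regularity, the solution is smooth on each open time interval on which $0<\rho<1$
in $\Ob$. For $\beta=\theta h'$, this is the case on $(0,\infty)$ \cite{MZ,GGM}.

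In Sections 3--5, we work in the following framework.

\vspace{2mm}
{\bf (F)}\quad $I=[T-L,T]$ with $0<L\le1$, $\beta$ satisfies {\bf (A2)}, and $(\rho,\mu)$ is a
smooth solution to \eqref{ch}, \eqref{bc} on $\Ob\times I$ with $0<\rho<1$ and $\xi=\beta(\rho)$.
For some $M\ge2$,
$$
\sup_{0<v<1}v(1-v)\beta'(v)\le M,\qquad
\sup_I\|\mu\|_V^2+\int_I\|\nabla\rho_t\|_2^2\,dt\le M .
$$

Unless stated otherwise, positive constants $C,c$ depend only on $\Om,\lambda,M,L$. The framework
is invariant under $\rho\mapsto1-\rho$, $\mu\mapsto-\mu-\lambda$, up to a change of $M$. From
\eqref{Lq}, elliptic regularity, and
$\|\nabla\mu\|_6^3\le C\|\nabla\mu\|_2^2\|\nabla\mu\|_{H^2(\Om)}$, we get
\begin{equation}\label{b1}
\sup_I\|\nabla\rho\|_\infty+\int_I\big(\|w\|_\infty^2+\|\nabla w\|_6^6\big)\,dt\le C .
\end{equation}
A difference $z=\rho(t)-\rho(t_0)$ with $\tau=|t-t_0|$ has zero mean and satisfies
$\|z\|_{V'}\le C\tau$. Hence, by {\bf (F)} and interpolation,
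\begin{equation}\label{b2}
\|\nabla z\|_2\le C\tau^{1/2},\qquad\|z\|_2\le C\tau^{3/4},\qquad\|z\|_\infty\le C\tau^{3/8}.
\end{equation}

A function $0\le\varphi\in C_c^1(B_r(x_0))$ is called a {\em $K$-bump of radius $r$} if
$\int_\Om\varphi=1$ and $r^2\varphi+r^3|\nabla\varphi|\le K$.

\begin{lemma}\label{ell}
There are $r_0,c_0\in(0,1)$, depending only on $\Om$, such that the following holds for
$x_0\in\Ob$, $r\le3r_0$, and $u\in C^\infty(\Ob)$ with $\dn u=0$.

{\rm (a)} $\|u-\langle u\rangle_r\|_{L^2(\Om_r)}\le C\|\nabla u\|_{L^1(\Om_r)}$. The mean may be
replaced by $\int_\Om\varphi u$ for a $K$-bump $\varphi$ of radius $r$, with $C$ depending on $K$.

{\rm (b)} $r\|\nabla u\|_{L^\infty(\Om_r)}\le C\big(\|\nabla u\|_{L^2(\Om_{2r})}
+r^2\|\nabla\Delta u\|_{L^2(\Om_{2r})}\big)$.

{\rm (c)} With $A:=r^{-1}\|u\|_{L^2(\Om_{2r})}+\|\nabla u\|_{L^2(\Om_{2r})}$ and
$B:=r\|\Delta u\|_{L^2(\Om_{2r})}$, we have $\|u\|_{L^\infty(\Om_r)}\le C(A+A^{4/5}B^{1/5})$.

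{\rm (d)} If $u\ge0$, then
$|\nabla u(x_0)|\le C\big(r^{-1}u(x_0)+r\|\Delta u\|_{L^\infty(\Om_r)}\big)$.

{\rm (e)} If $\Delta u\ge b>0$ on $\overline{\Om_r}\cap\{u\ge u(x_0)\}$, then
$\max_{\overline{\Om_r}}u\ge u(x_0)+c_0br^2$.
\end{lemma}

\pf For small $r$, the sets $r^{-1}\Om_r$ are connected and uniformly Lipschitz. After rescaling,
(a) is the Poincar\'e--Sobolev inequality, and (b) is the local $H^3$ estimate for the Neumann
problem. Part (c) follows from the local $H^2$ estimate and $H^{6/5}\subset L^\infty$. Part (d)
combines Harnack's inequality with the local gradient estimate.

For (e), note that $(x-x_0)\cdot{\bf n}(x)\ge-C|x-x_0|^2$ on $\Gamma$. Fix a smooth $\psi_0$
with sufficiently large normal derivative. Then $\psi:=|x-x_0|^2e^{\psi_0}$ satisfies
$\dn\psi\ge0$ and $\Delta\psi\le C$. At a maximum point $x'$ of $u-cb\psi$ on $\overline{\Om_r}$
we have $u(x')\ge u(x_0)$, so this function is strictly subharmonic near $x'$ if $c$ is small.
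The maximum principle and Hopf's lemma force $|x'-x_0|=r$, which gives (e).\qed

\section{A local energy inequality}

Assume {\bf (F)} and fix $(x_0,t_0)\in\Ob\times I$. We put
$$
\tau:=t_0-t,\qquad\sigma:=\ln(1/\tau),\qquad r_j:=e^{-j/4}\quad(j\in\mathbb N).
$$
Thus $\partial_\sigma=\tau\partial_t$, and $\sigma\ge j$ means $\tau\le r_j^4$. An index $i$ is
{\em admissible} if $r_i\le r_0$ and $t_0-r_i^4\in I$. With $\hat\rho:=\rho(t_0)$ and
$\hat\mu:=\mu(t_0)$, let
$$
z:=\rho-\hat\rho,\quad\zeta:=\beta(\rho)-\beta(\hat\rho),\quad
P:=\frac1\tau\int_t^{t_0}\mu\,dt',\quad Q:=P-\mu .
$$
Then
\begin{equation}\label{rel}
P_\sigma=Q,\qquad z=-\tau\Delta P,\qquad\zeta=\mu-\hat\mu+\Delta z+\lambda z .
\end{equation}
The local energy is measured by
$$
g:=\big(|\nabla P|^2+|\nabla Q|^2+\tau^{-1}|\nabla z|^2\big)^{1/2},\qquad
D_j:=\int_j^{j+2}\!\!\int_{\Om_{3r_j}}g^2\,dx\,d\sigma .
$$
By {\bf (F)} and \eqref{b2}, we have $\|g\|_2\le C$ for every $\sigma$, and thus $D_j\le C$.

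\begin{lemma}\label{LE}
Let $i$ be admissible, $K\ge1$, and $0\le f\in L^2(0,\infty)$. Suppose that for every $j\ge i$
there is a $K$-bump $\varphi_j$ of radius $r_j$ with
\begin{equation}\label{pin}
\int_\Om\varphi_j|\zeta|\le Kr_j^{-3}\|z\|_{L^2(\Om_{r_j})}+f(\sigma-j)\quad\mbox{for }\sigma\ge j .
\end{equation}
Put $m_j:=\int_\Om\varphi_j\hat\mu$. Then, with $C$ depending also on $K$, we have for
$\sigma\ge j\ge i$
\begin{equation}\label{poi}
r_j^{-1}\|\mu-m_j\|_{L^2(\Om_{r_j})}+r_j^{-3}\|z\|_{L^2(\Om_{r_j})}
\le\frac C{r_j}\int_{\Om_{r_j}}g+Cf(\sigma-j),
\end{equation}
and for every integer $N\ge1$
\begin{equation}\label{car}
\sum_{k=0}^{2N}k^4D_{i+k}+N^3\int_{i+2N}^{i+3N}\!\!\int_{\Om_{r_{i+N}}}|\nabla\mu|^2\,dx\,d\sigma
\le C\big(1+N^3\|f\|_{L^2}^2\big).
\end{equation}
\end{lemma}

\pf Double integrals are taken over $\Om\times(i,\infty)$ with respect to $dx\,d\sigma$.

\step1 Let $r=r_j$ and $\tau\le r^4$. By \eqref{rel},
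$$
\Big|\int_\Om\varphi_jz\Big|=\tau\Big|\int_\Om\nabla P\cdot\nabla\varphi_j\Big|\le Kr\int_{\Om_r}g .
$$
Lemma~\ref{ell}(a) therefore gives $\|z\|_{L^2(\Om_r)}\le Cr^2\int_{\Om_r}g$. Moreover,
$$
\int_\Om\varphi_j\mu-m_j=\int_\Om\nabla z\cdot\nabla\varphi_j+\int_\Om\varphi_j(\zeta-\lambda z).
$$
Now \eqref{poi} follows from \eqref{pin} and Lemma~\ref{ell}(a).

\step2 We define the weights. Fix a smooth convex function $\Theta$ with $\Theta(y)=2$ for
$y\le1$ and $\Theta(y)=y$ for $y\ge3$. Put
$$
\omega:=\tau\,\Theta(|x|^4/\tau),\quad\kappa:=\frac\tau\omega,\quad S:=\ln\frac{r_i^4}\omega,
\quad s:=\sigma-i+12,\quad a:=\frac1{1+S_+}.
$$
Then $\omega$ is comparable to $|x|^4+\tau$, and
$$
s^{-1}\le a,\quad0\le S_\sigma\le3\kappa,\quad|\nabla S|\le C\omega^{-1/4},\quad
|\nabla S_\sigma|\le C\kappa\,\omega^{-1/4}.
$$
Further, let
$$
\phi(S):=\Big(\frac{NS_+}{N+S_+}\Big)^{10},\qquad\eta_0:=\phi(S)\,s^{-6},\qquad
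\eta:=(1+\phi(S))\,s^{-6}.
$$
We have $|\phi'|+|\phi''|\le Ca(1+\phi)$ uniformly in $N$. Consequently,
\begin{equation}\label{wts}
\begin{gathered}
0\le\partial_\sigma\eta_0+6s^{-1}\eta_0\le Ca\kappa\eta,\qquad a^4\eta\le C,\\
|\nabla\eta_0|\le Ca\eta\,\omega^{-1/4},\qquad
|\nabla\partial_\sigma\eta_0|\le Ca\eta\,\omega^{-1/4}(\kappa+s^{-1}).
\end{gathered}
\end{equation}
Both gradients vanish outside $U:=\{\tau^{1/4}\le|x|\le r_i\}$. We are going to estimate
$$
\cI:=\iint\eta E,\qquad E:=|\nabla Q|^2+\tau^{-1}|\nabla z|^2+(\kappa+s^{-1})|\nabla P|^2 .
$$
Since $\int_\Om E\le C$, the quantity $\cI$ is finite, and each region $\{S\le S_0\}$ contributes
at most a constant depending on $S_0$. Hence, for every $\eps>0$,
\begin{equation}\label{abs}
\iint\sqrt a\,\eta E\le\eps\,\cI+C_\eps .
\end{equation}

\step3 We prove the Hardy-type inequality
\begin{equation}\label{hardy}
\iint\eta\kappa|\nabla P|^2\le C+C\iint\eta\big(|\nabla Q|^2+\tau^{-1}|\nabla z|^2\big).
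\end{equation}
Let $X(\sigma):=\int_\Om\eta\kappa|\nabla P|^2$, $r:=\tau^{1/4}$, and $\Lambda\ge1$. For
$\sigma\le\sigma'\le\sigma+\Lambda$ we have $\eta(\sigma+\Lambda)\le C\Lambda^{10}\eta(\sigma')$.
Also,
$$
\kappa(\sigma+\Lambda)\le3e^{-\Lambda}\kappa(\sigma)\ \mbox{ outside }\Om_r,\qquad
\int_{\Om_r}\kappa(\sigma+\Lambda)\le Ce^{-\Lambda/2}r^2 .
$$
On $\Om_{2r}$, the function $\eta(\sigma)$ is comparable to a constant, and $\kappa(\sigma)\ge c$.
We write $P(\sigma+\Lambda)=P(\sigma)+\int_\sigma^{\sigma+\Lambda}Q$ and apply
Lemma~\ref{ell}(b) to $P(\sigma)$, where $r^2\nabla\Delta P=-\tau^{-1/2}\nabla z$. This gives
$$
X(\sigma+\Lambda)\le C\Lambda^{10}e^{-\Lambda/2}\Big(X(\sigma)+\int_\Om\frac\eta\tau|\nabla z|^2\Big)
+C\Lambda^{11}\int_\sigma^{\sigma+\Lambda}\!\!\int_\Om\eta|\nabla Q|^2 .
$$
Fix $\Lambda$ so that the first factor is at most $\frac12$, and integrate over $\sigma>i$.
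Since $\int_i^{i+\Lambda}X\le C$, we obtain \eqref{hardy}.

\step4 Put $\chi:=\eta_0/\tau$. By \eqref{wts} and $s\ge12$, we have $\chi_\sigma\ge\chi/2\ge0$.
The function $\Phi:=\int_{\hat\rho}^\rho(\beta(v)-\beta(\hat\rho))\,dv$ satisfies
$\Phi_\sigma=\zeta z_\sigma$ and, by monotonicity, $\Phi\le\zeta z$. Therefore,
\begin{equation}\label{popov}
\iint\zeta\,(\chi z)_\sigma\ge\iint(\chi\Phi)_\sigma=0 .
\end{equation}
Here and below, no boundary terms in $\sigma$ occur. Indeed, $\eta_0=0$ at $\sigma=i$, while for
$\sigma\to\infty$ we have $\eta_0\to0$ in $W^{1,1}(\Om)$ and $z=O(\tau)$ in $C^1(\Ob)$.

We insert the expression \eqref{rel} for $\zeta$. Define $m(x):=m_j$ for $r_{j+1}<|x|\le r_j$;
this function is bounded and independent of $\sigma$. We use $\chi z=-\eta_0\Delta P$ and
integrate by parts in $\sigma$, in $x$, and again in $\sigma$:
\begin{align*}
\iint(\mu-\hat\mu)(\chi z)_\sigma&=\iint\mu_\sigma\,\eta_0\Delta P\\
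&=\iint\nabla\mu\cdot(\eta_0\nabla P)_\sigma+\iint_U(\mu-m)(\nabla\eta_0\cdot\nabla P)_\sigma .
\end{align*}
Note that $m$ is never differentiated in space. Since $\mu=P-Q$ and $P_\sigma=Q$,
$$
\iint\nabla\mu\cdot(\eta_0\nabla P)_\sigma
=\iint\Big(\partial_\sigma\eta_0\,\big(\tfrac12|\nabla P|^2-\nabla P\cdot\nabla Q\big)
-\eta_0|\nabla Q|^2\Big).
$$
The remaining two terms are
\begin{align*}
\iint\Delta z\,(\chi z)_\sigma&=-\frac12\iint\chi_\sigma|\nabla z|^2\\
&\quad-\iint\nabla z\cdot\big(\Delta\mu\,\nabla\eta_0-\Delta P\,\nabla(\eta_0+\partial_\sigma\eta_0)\big),\\
\lambda\iint z\,(\chi z)_\sigma&=\frac\lambda2\iint\chi_\sigma z^2
\le C\int_i^\infty s^4\tau^{1/2}\,d\sigma\le C .
\end{align*}
Together with \eqref{wts} and \eqref{popov}, these relations yield
\begin{align*}
&\iint\eta_0\Big(|\nabla Q|^2+\frac3s|\nabla P|^2+\frac1{4\tau}|\nabla z|^2\Big)
\le C+C\iint\sqrt a\,\eta E\\
&\qquad+C\iint_Ua\eta\,\omega^{-1/4}|\mu-m|\sqrt E
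+C\iint a\eta\,\omega^{-1/4}|\nabla z|\,(|\Delta\mu|+|\Delta P|).
\end{align*}
On the left, $\eta_0$ can be replaced by $\eta$ at the cost of an additive constant. From
\eqref{hardy}, \eqref{abs} and Young's inequality, we infer that
\begin{equation}\label{J}
\cI\le C(1+J_1+J_2),
\end{equation}
where, with $W:=a^2\eta\,\tau\omega^{-1/2}$,
$$
J_1:=\iint W\big(|\Delta\mu|^2+|\Delta P|^2\big),\qquad
J_2:=\iint_Ua^2\eta\,\omega^{-1/2}|\mu-m|^2 .
$$

\step5 Let $u\in\{\mu,P\}$. Since $|\nabla W|\le C\omega^{-1/4}W$ and $\dn u=0$, integration by
parts gives
\begin{align*}
\iint W|\Delta u|^2&\le2\iint W|\nabla u||\nabla\Delta u|+C\iint W\omega^{-1/2}|\nabla u|^2\\
&\le\iint(\eps+Ca^2)\,\eta\kappa|\nabla u|^2+\frac1\eps\iint a^4\eta\,\tau|\nabla\Delta u|^2 .
\end{align*}
In both cases $\kappa|\nabla u|^2\le2E$. For $u=P$, we have $\tau|\nabla\Delta u|^2\le E$. For
$u=\mu$, the last integral is at most $C\int_I\|\nabla\rho_t\|_2^2\,dt\le C$, because
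$a^4\eta\le C$ and $\tau\,d\sigma=dt$. By \eqref{abs}, it follows that $J_1\le\eps\cI+C_\eps$
for every $\eps>0$.

\step6 Put $\pi_j:=(1+j-i)^{-2}\min\{1+j-i,N\}^{10}$. On the part of $U$ where
$r_{j+1}<|x|\le r_j$, we have $\sigma\ge j$ and
$a^2\eta\,\omega^{-1/2}\le C\pi_js^{-6}r_j^{-2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big(\frac1r\int_{\Om_r}g\Big)^2\le2\pi\int_{\Om_r}\frac{|x|}r\,g^2 .
\end{equation}
Thus \eqref{poi} implies
$$
J_2\le C\sum_{j\ge i}\int_j^\infty\pi_js^{-6}
\Big(\int_{\Om_{r_j}}\frac{|x|}{r_j}\,g^2+f^2(\sigma-j)\Big)d\sigma .
$$
The terms containing $f$ add up to at most
$$
C\|f\|_{L^2}^2\sum_{k\ge1}k^{-8}\min\{k,N\}^{10}\le CN^3\|f\|_{L^2}^2 .
$$
For fixed $(x,\sigma)$, let $k\ge i$ be the largest index with $k\le\sigma$ and $|x|\le r_k$. Then
$|S-(k-i)|\le C$ and $\sum_{j=i}^k\pi_j|x|/r_j\le C\pi_k$. The other terms are therefore bounded by
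$C\iint a^2\eta g^2$. Here only $a^2\eta|\nabla P|^2$ is not covered by \eqref{abs}. Where
$a^2\le\eps/s$, it is at most $\eps\eta E$. Elsewhere, we have
$a^2\eta\le2a^{-8}s^{-6}\le2\eps^{-4}s^{-2}$, which is integrable in $\sigma$. Hence,
$$
J_2\le\eps\,\cI+C_\eps+CN^3\|f\|_{L^2}^2\quad\mbox{for every }\eps>0,
$$
and \eqref{J} gives $\cI\le C(1+N^3\|f\|_{L^2}^2)$.

Finally, $\eta E\ge ck^4g^2$ on the domain of integration of $D_{i+k}$ if $k\le2N$, and these
domains have bounded overlap. On the domain of the integral in \eqref{car}, we have
$\eta E\ge cN^3|\nabla\mu|^2$. This proves \eqref{car}.\qed

\section{A uniform bound for the Laplacian}

We keep the notation of Section~3 and put $\rho^*:=\rho(x_0,t_0)$ and $c_1:=c_0/400$. The next
lemma will be used both for large and for small $Y$.

\begin{lemma}\label{LG}
For every $K\ge1$, there is a constant $C_*$ with the following property. Let $i$ be admissible,
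let $n\ge1$ be an integer, and let $Y\ge C_*(n^{-3/2}+r_i)$. Suppose that
$|\Delta\rho(x_0,t_0)|>Y/2$ and that
\begin{align}
\label{G1}
&|\Delta\rho|\le Y\quad\mbox{in }\Om_{2r_i}\times[t_0-r_i^4,t_0],\\
\label{G2}
&\int_{\Om_{r_j}\cap\{\hat\rho\ge c_1Yr_j^2/2\}}|\zeta|\le Kr_j^{-1}\|z\|_{L^2(\Om_{r_j})}
\quad\mbox{for }\sigma\ge j\ge i,\\
\label{G3}
&D_j+\dots+D_{j+n-1}\le Kn^{-4}\quad\mbox{for }j\ge i .
\end{align}
Then
\begin{equation}\label{G4}
\mathop{\rm osc}_{\Om_{r_i}}\hat\rho\ge c_1Yr_i^2\qquad\mbox{and}\qquad
\beta(c_1Yr_i^2)\le\beta(\rho^*)+Y .
\end{equation}
\end{lemma}

\pf Constants may depend on $K$, but not on $C_*$. Let $\pm$ be the sign of
$\Delta\rho(x_0,t_0)$. We call an index $j\ge i$ {\em good} if
$$
\pm(\hat\rho(x_j)-\rho^*)\ge c_1Yr_j^2\quad\mbox{for some }x_j\in\overline{\Om_{r_j/2}} .
$$
By continuity of $\Delta\hat\rho$ and Lemma~\ref{ell}(e), all large indices are good. We assume
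that $j>i$ and that all $k\ge j$ are good, and we show that $j-1$ is good.

\step1 For $k\ge j$, we have $\hat\rho\ge c_1Yr_k^2$ at $x_k$ or at $x_0$, according to the sign.
By \eqref{G1} and Lemma~\ref{ell}(d), $|\nabla\ln(\hat\rho+Yr_k^2)|\le C/r_k$ in $\Om_{r_k}$.
Hence $\hat\rho\ge c_1Yr_k^2/2$ within the distance $cr_k$ of that point. We choose a $C$-bump
$\varphi_k$ of radius $r_k$ supported there. By \eqref{G2}, Lemma~\ref{LE} applies with the
starting index $j$ and $f=0$. Letting $N\to\infty$, we find $\sum_kk^4D_{j+k}\le C$.

We use this for $k\ge n$ and \eqref{G3} for $k<n$. The Cauchy--Schwarz inequality gives
$\sum_{k\ge j}D_k^{1/2}\le Cn^{-3/2}$. Next, we integrate \eqref{poi}, written for $k$ and
$k+1$, over $\sigma\in[k+1,k+2]$ and obtain $|m_{k+1}-m_k|\le CD_k^{1/2}$. Since
$m_k\to\mu(x_0,t_0)$,
\begin{equation}\label{lev}
|m_j-\mu(x_0,t_0)|\le Cn^{-3/2}.
\end{equation}

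\step2 Let $r:=r_{j-1}$, so that $2r\le3r_j$. By Chebyshev's inequality, there is a time $t$
with $\sigma\in[j,j+2]$ at which
$$
\int_{\Om_{2r}}g^2\le2Kn^{-4},\qquad\tau\|\nabla\rho_t\|_2^2\le2M .
$$
At this time, we apply Lemma~\ref{ell}(c) to $\mu-m_j$ and to $z/r^2$. In both cases
$A\le Cn^{-2}$, by \eqref{poi} and Lemma~\ref{ell}(a). In the first case,
$B\le r\|\nabla\mu\|_2^{1/2}\|\nabla\rho_t\|_2^{1/2}\le C$. In the second, $B\le CY$ by
\eqref{G1}. Moreover, $|\rho-\rho^*|\le Cr$ in $\Om_r$ by \eqref{b1} and \eqref{b2}. With
\eqref{lev}, we obtain in $\Om_r$
$$
|w-w(x_0,t_0)|\le C(n^{-3/2}+r_i),\qquad|z|\le Cn^{-3/2}(1+Y^{1/5})\,r^2 .
$$
Now $n^{-3/2}(1+Y^{1/5})\le(C_*^{-1}+C_*^{-4/5})Y$. For large $C_*$, the two right-hand sides
are thus at most $Y/4$ and $c_1Yr_j^2/2$, respectively. As $\Delta\rho=\beta(\rho)-w$, it follows
that at time $t$
\begin{equation}\label{sub}
\pm\Delta\rho\ge\frac Y4+|\beta(\rho)-\beta(\rho^*)|\quad\mbox{on }\
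\overline{\Om_r}\cap\{\pm(\rho-\rho^*)\ge0\},
\end{equation}
and that $\pm(\rho(x_j,t)-\rho^*)\ge c_1Yr_j^2/2$.

\step3 We apply Lemma~\ref{ell}(e) to $\pm\rho(t)$ on $\Om_{r/10}(x_j)\subset\Om_{r/2}$. It
provides a point $x'$ with
$$
\pm(\rho(x',t)-\rho^*)\ge\tfrac12c_1Yr_j^2+c_1Yr^2 .
$$
By the bound for $z$, the index $j-1$ is good. By induction, $i$ is good, which is the first
claim in \eqref{G4}. For the sign $-$, it also shows $\rho^*\ge c_1Yr_i^2$, and hence the second
claim. For the sign $+$, the second claim follows from \eqref{G1} and \eqref{sub}, evaluated at
$x'$ in the last induction step.\qed

\begin{theorem}\label{TL}
Assume {\bf (F)}. There is some $Y_0\ge1$, depending only on $\Om,\lambda,M,L$, such that
$|\Delta\rho|\le Y_0$ in $\Ob\times[T-L/2,T]$.
\end{theorem}

\pf Suppose that $|\Delta\rho|\le Y$ in $\Ob\times[t_*,T]$, where $t_*\in I$ and $Y$ is large.
For two times in $[t_*,T]$ with $\tau\le r_0^4$, we apply Lemma~\ref{ell}(c) to $z/r^2$ with
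$r=\tau^{1/4}$. By \eqref{b2},
\begin{equation}\label{zinf}
\|z\|_\infty\le C(1+Y^{1/5})\,\tau^{1/2}.
\end{equation}
By \eqref{b1}, the oscillation of $\rho(t)$ on any $\Om_r$ is at most $C_1r$. Choose $i$ with
$C_1<c_1Yr_i\le2C_1$, and assume that $|\Delta\rho(x_0,t_0)|>Y/2$ for some $t_0\ge t_*+r_i^4$. By
symmetry, we may suppose $\rho^*\le\frac12$. Then $\rho\le\frac34$ on the cylinder in
\eqref{G1}, since $Y$ is large.

On the set of integration in \eqref{G2}, we infer from \eqref{zinf} that $\rho\ge c_1Yr_j^2/4$.
There, {\bf (F)} yields $|\zeta|\le16M|z|/(c_1Yr_j^2)\le|z|/r_j^2$. Hence \eqref{G2} holds, and so
does \eqref{G3} with $n=1$, both with $K$ independent of $Y$. For large $Y$, Lemma~\ref{LG} gives
$c_1Yr_i\le C_1$, a contradiction.

So, for all $Y$ above a fixed threshold, $|\Delta\rho|\le Y/2$ in $\Ob\times[t_*+CY^{-4},T]$.
Since $\rho$ is smooth, we can start from $t_*=T-L$ and $Y=2^kY_0$ with some finite $k$. After $k$
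steps we reach $Y_0$. The total loss of time is at most $CY_0^{-4}$, which is less than $L/2$
for large $Y_0$.\qed

\vspace{3mm}
Lemma~\ref{ell}(d) with $r=r_0\sqrt\rho$, and \eqref{zinf}, now show that for times in
$[T-L/2,T]$
\begin{equation}\label{lip}
|\nabla\rho|^2\le C\rho,\qquad\|z\|_\infty\le C\tau^{1/2}.
\end{equation}

\section{Separation at low temperature}

In addition to {\bf (F)}, we suppose in this section that for some $\delta_0\in(0,\frac12]$
\begin{equation}\label{win}
\theta\le v\beta'(v)\le2\theta\quad\mbox{for }0<v\le\delta_0 .
\end{equation}
We always assume $0<\theta\le\theta_*$, where $\theta_*$ depends only on $\Om,\lambda,M,L$ and is
decreased finitely many times. For $\sqrt\theta\le Y\le Y_0$, $0<\delta\le\delta_0$ and
$t_*\in[T-L/2,T-L/4]$, we consider the property
$$
H(Y,\delta,t_*):\qquad\rho(\cdot,t_*)\ge\delta_0,\qquad
|\Delta\rho|\le Y\ \mbox{ on }\{\rho\le\delta,\ t\ge t_*\}.
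$$
We write $\ell:=Y/\theta$. Since $\ell\ge\theta^{-1/2}$, any expression $C\theta^{-p}$ with fixed
$p$ is at most $e^\ell$ if $\theta_*$ is small.

\begin{lemma}\label{LH}
If $H(Y,\delta,t_*)$ holds, then for all $x_0\in\Ob$, $t\in[t_*,T]$ and
$r\le\min\{r_0,\sqrt\delta\}$ we have
\begin{equation}\label{ent}
\langle1/\rho(t)\rangle_r\le e^{8\ell}\,r^{-2}.
\end{equation}
\end{lemma}

\pf Let $\delta':=\delta e^{-2\ell}$.

\step1 Fix $t\ge t_*$ and put $\cM(x):=1+\sup_{x'\ne x}|w(x')-w(x)|/|x'-x|$. Morrey's inequality
with exponent $3$ and the maximal theorem give $\|\cM\|_6\le C(1+\|\nabla w\|_6)$. We claim that
\begin{equation}\label{pt}
(\Delta\rho)_+^3\le Ce^{2\ell}\rho\,\cM^2\quad\mbox{on }\{\rho\le\delta'\}.
\end{equation}
Let $\rho(x)\le\delta'$ and $b:=\Delta\rho(x)>0$, and define $r$ by $c_0br^2=2e^{2\ell}\rho(x)$.
If $r>r_0$, then \eqref{pt} follows from $b\le Y_0$. It also follows if $r\cM(x)>b/2$. In the
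remaining case,
$$
\Delta\rho\ge\frac b2+\beta(\rho)-\beta(\rho(x))\quad\mbox{in }\overline{\Om_r(x)} .
$$
By Lemma~\ref{ell}(e) and connectedness, $\rho$ takes the value $e^{2\ell}\rho(x)\le\delta$ in this
set. At such a point, \eqref{win} gives $\Delta\rho>2\ell\theta=2Y$, contrary to
$H(Y,\delta,t_*)$.

\step2 Define $G$ by $G''(v)=v^{-3}(1-v/\delta')_+^9$ and $G=0$ on $[\delta',1]$. Then $G\ge0$, and
$G(v)\ge c/v$ for $v\le\delta'/4$. With $Z:=(1-\rho/\delta')_+$, we have
$0\le-G'''(\rho)\le9\rho^{-4}Z^8$. Also, $\beta'(v)-\lambda\ge\theta/(2v)$ for $v\le\delta'$.
Testing the first equation in \eqref{ch} by $G'(\rho)$, we obtain
\begin{align*}
\frac d{dt}\int_\Om G(\rho)
&=-\int_\Om\Big(G''(\rho)|\Delta\rho|^2+G'''(\rho)|\nabla\rho|^2\Delta\rho\Big)\\
&\quad-\int_\Om G''(\rho)(\beta'(\rho)-\lambda)|\nabla\rho|^2\\
&\le\int_\Om\frac{|\nabla\rho|^2}{\rho^4}\Big(9Z^8(\Delta\rho)_+-\frac\theta2Z^9\Big)\\
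&\le C\theta^{-8}\int_{\{\rho\le\delta'\}}\rho^{-3}(\Delta\rho)_+^9
\ \le\ C\theta^{-8}e^{6\ell}\|\cM\|_6^6 .
\end{align*}
The last line uses Young's inequality, \eqref{lip} and \eqref{pt}. Since $G(\rho(t_*))=0$, we
deduce from \eqref{b1} that $\int_\Om G(\rho(t))\le e^{7\ell}$. Hence
$\langle1/\rho\rangle_r\le4/\delta'+Ce^{7\ell}r^{-2}$, which implies \eqref{ent}.\qed

\begin{lemma}\label{LI}
Let $H(Y,\delta,t_*)$ hold, and put $\tilde\delta:=\delta\exp(-C_2Y^{1/3}/\theta)$ with a
sufficiently large constant $C_2$.

{\rm (a)} We have $|\Delta\rho|\le Y/2$ on $\{\rho\le\tilde\delta,\ t\ge t_*+e^{-\ell}\}$.

{\rm (b)} If $Y\le2\sqrt\theta$, then $\rho(\cdot,T)\ge\delta e^{-3/\theta}$.
\end{lemma}

\pf Let $i$ be the smallest index with $r_i^2\le\delta e^{-\ell}$. Consider a point $(x_0,t_0)$
with $t_0\ge t_*+e^{-\ell}$ and $\rho^*\le r_i^2$. Then $i$ is admissible. By \eqref{lip},
\begin{equation}\label{up}
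\rho\le C(\rho^*+r^2)\le\delta\quad\mbox{in }\Om_{2r}\times[t_0-r^4,t_0],\quad r\le r_i .
\end{equation}
In particular, \eqref{G1} holds, and \eqref{win} and \eqref{ent} can be used on these cylinders.

\step1 Let $\sigma\ge j\ge i$ and $r=r_j$. By \eqref{win}, we have in $\Om_r$
$$
|\zeta|\le2\theta\,|\ln(\rho/\hat\rho)|
\le4\theta\ln\Big(1+|z|^{1/2}\big(1/\rho+1/\hat\rho\big)^{1/2}\Big).
$$
By \eqref{lip}, $|z|\le Cr^2e^{-(\sigma-j)/2}$. Jensen's inequality and \eqref{ent} now show that
\eqref{pin} holds for standard bumps, with
\begin{equation}\label{ff}
f(y):=C\theta\ln\big(1+e^{5\ell-y/4}\big),\qquad
\|f\|_{L^2}^2\le C\theta^2\ell^3=CY^3/\theta .
\end{equation}
We apply Lemma~\ref{LE} with the starting index $j-N$. For every $N\ge1$, this gives
\begin{equation}\label{small}
D_j+\dots+D_{j+N}\le C\Big(N^{-4}+\frac{Y^3}{\theta N}\Big)\quad\mbox{for }j\ge i+N .
\end{equation}

\step2 We verify \eqref{G2}. At points of $\Om_r$ with $\hat\rho\ge c_1Yr^2/2$,
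$$
|\zeta|\le\frac{C\theta|z|}{Yr^2}\,\ln\Big(e+\frac{r^2}\rho\Big).
$$
Indeed, for $\rho\ge c_1Yr^2/4$ this follows from \eqref{win}. For smaller $\rho$ there is the
additional term $2\theta\ln(c_1Yr^2/(4\rho))$, but then $|z|\ge c_1Yr^2/4$. Since
$y\mapsto\ln^2(e+y)$ is concave, \eqref{ent} bounds the $L^2(\Om_r)$ norm of the logarithm by
$Cr\ell$. As $\theta\ell=Y$, we obtain \eqref{G2} with some $K\ge1$ that depends only on
$\Om,\lambda,M,L$.

\step3 Let $C_*$ be the corresponding constant of Lemma~\ref{LG}, and put
$$
n:=\lceil(2C_*/Y)^{2/3}\rceil\le CY^{-2/3},\qquad N:=\lceil C_3Y^{1/3}/\theta\rceil .
$$
For a large constant $C_3$, we have $N\ge n$, and the right-hand side of \eqref{small} is at most
$n^{-4}$. Moreover, $C_*r_i\le Y/2$. If $|\Delta\rho(x_0,t_0)|>Y/2$, then Lemma~\ref{LG} applies
with the index $i+N$. By \eqref{G4} and \eqref{win},
$$
\rho^*\ge e^{-\ell}c_1Yr_{i+N}^2\ge\delta\,e^{-3\ell-N/2}.
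$$
Since $3\ell+N/2\le CY^{1/3}/\theta$, assertion (a) follows.

\step4 For (b), take $t_0=T$ and $N:=\lceil1/\theta\rceil$. Put $R:=r_{i+N}$ and $r:=r_{i+2N}$,
and assume that $\rho^*\le r^2$. Let $\sigma\ge i+2N$. From \eqref{up}, and from \eqref{ent} with
Jensen's inequality, we get
$$
\langle\beta(\rho)\rangle_r\le\beta(r^2)+C\theta,\qquad
\langle\beta(\rho)\rangle_R\ge\beta(R^2)-2\theta\ln(1+e^{8\ell}).
$$
Now $\beta(R^2)-\beta(r^2)\ge\theta N/2\ge\frac12$, and $|\mu-\beta(\rho)|\le Y+\lambda\rho\le CY$ in
$\Om_R$. For small $\theta_*$, we thus have
$\langle\mu\rangle_R-\langle\mu\rangle_r\ge\frac14$.

On the other hand, Lemma~\ref{ell}(a) and \eqref{CS}, with $|\nabla\mu|$ in place of $g$, give
$$
\sum_{j\ge i+N}\big|\langle\mu\rangle_{r_j}-\langle\mu\rangle_{r_{j+1}}\big|^2
\le C\int_{\Om_R}|\nabla\mu|^2 .
$$
Hence $\int_{\Om_R}|\nabla\mu|^2\ge c/N$ for all $\sigma\ge i+2N$. Inserting this and \eqref{ff}
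into \eqref{car}, we find $cN^3\le C(1+N^3\sqrt\theta)$, which is false for small $\theta_*$.
Therefore $\rho^*>r^2\ge\delta e^{-3/\theta}$.\qed

\begin{theorem}\label{TS}
There are $\theta_*>0$ and $K_*\ge1$, depending only on $\Om,\lambda,M,L$, with the following
property. If {\bf (F)} and \eqref{win} hold with $\theta\le\theta_*$ and $\beta(\delta_0)\le-K_*$,
then $\rho(\cdot,T)\ge\delta_0\,e^{-K_*/\theta}$ in $\Ob$.
\end{theorem}

\pf By \eqref{b1}, the set ${\cal G}$ of times in $[T-L/2,T-L/4]$ with $\|w\|_\infty<K_*$ has
measure at least $L/8$ if $K_*$ is large. At these times $\rho\ge\delta_0$, by \eqref{Lq}.

Put $Y_\nu:=2^{-\nu}Y_0$, and define $p$ by $\sqrt\theta\le Y_p<2\sqrt\theta$. Since
$p\le C\ln(1/\theta)$, we can choose times $t^0<\dots<t^p$ in ${\cal G}$ whose distances are at
least $\exp(-\theta^{-1/2})$. Theorem~\ref{TL} gives $H(Y_0,\delta_0,t^0)$. By
Lemma~\ref{LI}(a) and induction, $H(Y_\nu,\delta_\nu,t^\nu)$ holds for all $\nu\le p$, where
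$$
\delta_\nu:=\delta_0\exp\Big(-\frac{C_2}\theta\sum_{k<\nu}Y_k^{1/3}\Big)\ge\delta_0\,e^{-C/\theta}.
$$
Lemma~\ref{LI}(b), applied for $\nu=p$, finishes the proof after an increase of $K_*$.\qed

\section{The deep quench limit}

\pf[ of Theorem \ref{T1}] In this proof, constants have the dependence stated in the theorem.

\step1 We check {\bf (F)} uniformly in $\theta$. Since $h$ is bounded, the energy identity gives
\begin{equation}\label{en}
\sup_{t\ge0}\|\rho\|_V^2+\int_0^\infty\|\nabla\mu\|_2^2\,dt\le C .
\end{equation}
We test the second equation in \eqref{ch} by $\rho-\bar\rho_0$ and use the elementary inequality
$|h'(v)|\le Ch'(v)(v-\bar\rho_0)+C$. This bounds $\|\xi\|_1$ by $C(1+\|\nabla\mu\|_2)$, whence
\begin{equation}\label{mean}
\|\mu\|_V\le C(1+\|\nabla\mu\|_2).
\end{equation}
Next, we differentiate the same equation for $t>0$ and test by $\rho_t$. Since $h''\ge0$ and
$\|\rho_t\|_2^2\le\|\nabla\mu\|_2\|\nabla\rho_t\|_2$,
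$$
\frac d{dt}\|\nabla\mu\|_2^2+\|\nabla\rho_t\|_2^2\le\lambda^2\|\nabla\mu\|_2^2 .
$$
With \eqref{en} and \eqref{mean}, this shows that {\bf (F)} holds for $L=\min\{1,t_1/2\}$ and
every $T\ge t_1$, where $M$ is independent of $T$ and $\theta$.

\step2 Theorem~\ref{TL} bounds $\Delta\rho(T)$. The function $\beta=\theta h'$ satisfies \eqref{win}
with $\delta_0:=\frac12e^{-K_*/\theta}$, and $\beta(\delta_0)\le-K_*$. For $\theta\le\theta_*$,
Theorem~\ref{TS} therefore gives $\rho(\cdot,T)\ge\frac12e^{-2K_*/\theta}$.

For $\theta>\theta_*$, the classical argument suffices. Write $\min\rho(T)=e^{-q}$, where we may
assume $q$ to be large. By \eqref{b1}, $\rho(T)\le Ce^{-q}$ on a set of measure $ce^{-2q}$. The
inequality $\|w\|_q\le C\sqrt q\,\|w\|_V$ and \eqref{Lq} yield $\theta q\le C\sqrt q$, so that
$q\le C\theta_*^{-2}$.

The upper bound in \eqref{sep} follows by symmetry. Finally, \eqref{sep} bounds
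$\xi=\theta h'(\rho)$, and \eqref{ch} then bounds $\mu$.\qed

\vspace{3mm}
\pf[ of Theorem \ref{T2}] Let $(\rho^\theta,\mu^\theta,\xi^\theta)$ be the solutions for
\eqref{log}, and let $T>t_1$. By \eqref{en}, \eqref{mean} and \eqref{Lq}, they are bounded in the
spaces that define a solution. Along a sequence $\theta\searrow0$, they converge weakly-star there
to a triple $(\rho,\mu,\xi)$ that solves \eqref{ch}--\eqref{ic}. By compactness,
$\rho^\theta\to\rho$ strongly in $L^2(\Om\times(0,T))$. We identify $\xi$ as in \cite{CGS}. For
every measurable $v$ with $0\le v\le1$, the convexity of $h$ gives
$$
\int_0^T\!\!\int_\Om\xi^\theta(v-\rho^\theta)
\le\theta\int_0^T\!\!\int_\Om\big(h(v)-h(\rho^\theta)\big)\le\theta\,T|\Om|\ln2 .
$$
In the limit, we obtain \eqref{obs}. The bound \eqref{main} is preserved by weak-star lower
semicontinuity.

The component $\rho$ of a solution to \eqref{ch}--\eqref{obs} is unique \cite{BE}, and it
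determines $\nabla\mu$. For almost every $t$, the function $\rho(t)$ is continuous and has its
mean in $(0,1)$. Hence $\xi(t)$ vanishes on the nonempty open set $\{0<\rho(t)<1\}$, which fixes
the additive constant in $\mu(t)$. The limit triple is thus the only solution.\qed

\vspace{3mm}
\pf[ of Theorem \ref{T3}] By \eqref{known}, $\mu(t)\in H^3(\Om)$ for almost every $t$. In view of
\eqref{Lq} and continuity, there are $t_*\in(0,t_1)$ and $L\in(0,1]$ such that $0<\rho<1$ in
$\Ob\times[t_*,t_*+L]$. Choose $M$ according to {\bf (A2)} and to \eqref{known} on
$[t_*,\infty)$, and let $\theta_*,K_*$ be given by Theorem~\ref{TS}.

Apply {\bf (A3)} with $k\ge\max\{3K_*,1/\theta_*\}$, call the resulting numbers $\theta$ and
$\delta_0$, and put $\delta_1:=\delta_0e^{-2K_*/\theta}$. Define $\delta_1'$ in the same way at the
endpoint $1$. For large $k$, we have $\delta_1<\rho<1-\delta_1'$ in $\Ob\times[t_*,t_*+L]$.

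Suppose that one of these two inequalities fails for the first time at $T>t_*+L$. By symmetry, let
$\min\rho(T)=\delta_1$. We change $\beta$ smoothly on $(0,\delta_1)$ so that \eqref{win} holds.
This does not affect the equation on $[T-L,T]$, where {\bf (F)} is satisfied. Theorem~\ref{TS}
gives $\min\rho(T)\ge\delta_0e^{-K_*/\theta}>\delta_1$, a contradiction.\qed

\vspace{3mm}
{\sc Remark 2:}\quad The order $1/\theta$ in \eqref{sep} is optimal. Let $\lambda$ exceed the first
positive Neumann eigenvalue of $-\Delta$, with eigenfunction $e_1$. Let $\rho^\theta$ minimize
$$
\int_\Om\Big(\frac12|\nabla\rho|^2+\theta h(\rho)-\frac\lambda2(\rho-\bar\rho_0)^2\Big)
$$
among the functions with $0\le\rho\le1$ and mean $\bar\rho_0$. These minimizers are bounded in $V$,
and by the energy identity they are stationary solutions with constant $\mu$. We test by
$\rho^\theta-\bar\rho_0$ and compare the energy with that of $\bar\rho_0+\eps e_1$ for a small
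fixed $\eps$. For small $\theta$, this gives
$$
\int_\Om\theta h'(\rho^\theta)(\rho^\theta-\bar\rho_0)
=\lambda\|\rho^\theta-\bar\rho_0\|_2^2-\|\nabla\rho^\theta\|_2^2\ge c>0 .
$$
Hence $\min_{\Ob}\rho^\theta(1-\rho^\theta)\le e^{-c'/\theta}$ with some $c'>0$.

\vspace{3mm}
{\sc Remark 3:}\quad Theorem~\ref{T3} does not cover every singular potential. For example,
$\beta(v)=-\ln\ln|\ln v|$ violates {\bf (A3)}. The restriction to two dimensions is essential to
our proof, which uses the scale invariance of $\|\nabla\mu\|_2$ throughout.

\end{document}
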